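# Gromoll–Meyer theorems for leafwise intersections, and a counterexample to the Merry–Naef conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Liouville domain whose symplectic homology grows superlinearly or has unbounded Betti numbers. For a generic contact form on $\partial W$, we prove that *every* compactly supported Hamiltonian diffeomorphism has infinitely many leafwise intersection points. For real-analytic data no genericity is needed. We also obtain infinitely many invariant Reeb orbits of strict contactomorphisms, under a finite-type or analyticity assumption. Merry and Naef conjectured that leafwise intersections always lie on infinitely many leaves. We disprove this: they can all lie on one leaf.

## 1. Introduction

### 1.1 Setting

Let $(W,\lambda)$ be a Liouville domain of dimension $2n\ge4$, with boundary $\Sigma$, contact form $\alpha=\lambda|_\Sigma$, Reeb field $R$ and Reeb flow $\phi^t$. Its completion $(M,\omega=d\lambda)$ contains $\Sigma\times(0,\infty)$, where $\lambda=r\alpha$ and $\Sigma=\{r=1\}$. We extend $\phi^t$ as the Hamiltonian flow of $r$.

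A **pair** of $\psi\in\mathrm{Ham}_c(M)$ is a solution $(x,\tau)\in\Sigma\times\mathbb R$ of
$$\psi(x)=\phi^\tau(x).$$
We call $x$ a **leafwise intersection point** and $\tau$ the **time** of the pair. The time is unique unless $x$ lies on a closed orbit. In that case the times are $\tau_0+kT$, $k\in\mathbb Z$, where $T$ is the minimal period.

A contactomorphism with $\varphi^*\alpha=e^g\alpha$ lifts to $\hat\varphi(x,r)=(\varphi(x),e^{-g(x)}r)$. If $\varphi$ is contact isotopic to the identity, then $\hat\varphi$ agrees near $\Sigma$ with an element of $\mathrm{Ham}_c(M)$. Its leafwise intersection points are Sandon's **translated points** of $\varphi$. If $\varphi$ is **strict**, meaning $g=0$, a Reeb orbit $\gamma$ is **invariant** when $\varphi(\gamma(t))=\gamma(t+\tau)$ for some $\tau\ne0$.

Let $SH(W)$ be symplectic homology over a field, with all free homotopy classes included, possibly twisted by a rank-one local system. Let $F_t\subset SH(W)$ be the image of $SH^{<t}(W)$, and put $\beta(t)=\dim F_t<\infty$. Call $W$ **rich** if, for some coefficients, one of the following holds.

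* **(R1)** $\sup_{t>0}\big(\beta(t+1)-\beta(t)\big)=\infty$.
* **(R2)** $2c_1(W)=0$ and $\limsup_{|d|\to\infty}\dim SH_d(W)=\infty$, for the grading given by some trivialisation of $(\det_{\mathbb C}TM)^{\otimes2}$.

Condition (R1) holds if $\limsup\beta(t)/t=\infty$. In particular it holds if Weigel's growth rate [We] satisfies $\Gamma_+>1$, since Rabinowitz Floer homology and symplectic homology agree in positive action windows [CFO].

By Viterbo's theorem [Ab], (R2) holds for every fibrewise star-shaped domain in $T^*Q$ if the Betti numbers of the free loop space of $Q$ are asymptotically unbounded over some field.

### 1.2 Previous results

* McLean [Mc] and Hryniewicz–Macarini [HM] extended the Gromoll–Meyer theorem on closed geodesics to closed Reeb orbits, using work of Ginzburg–Gürel [GG].
* Albers–Frauenfelder [AF1] found infinitely many leafwise intersection points on nondegenerate star-shaped hypersurfaces in $T^*Q$, when the loop space homology is infinite-dimensional and $\psi$ is **generic**. Macarini–Merry–Paternain [MMP] bounded their growth from below, again for generic $\psi$. See also [GH] for recent constructions with fast growth.
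* For **arbitrary** maps, the known conclusion is an alternative: there are infinitely many points, or one lies on a closed orbit [AF2, AM]. Albers and Frauenfelder [AF3] asked for a Gromoll–Meyer theorem in this setting.
* Merry and Naef [MN, Theorems 1.1 and 1.5], extending work of Grove and Tanaka, state that a **strict** contactomorphism contact isotopic to the identity has infinitely many invariant orbits if $\Gamma_+>1$, or in the cotangent case above. Their Conjecture 1.9 says that, if $\Gamma_+>1$, every $\psi\in\mathrm{Ham}_c(M)$ has leafwise intersection points on infinitely many Reeb orbits.

### 1.3 New results

A closed orbit is **non-resonant** if the eigenvalues of its linearised return map can be listed as $\mu_1^{\pm1},\dots,\mu_{n-1}^{\pm1}$, with $\prod\mu_i^{m_i}\neq1$ for all $m\in\mathbb Z^{n-1}\setminus0$. By the usual Kupka–Smale argument [Ro], all closed orbits are non-resonant for a $C^\infty$-residual set of contact forms defining a given contact structure.

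**Theorem A.** *Let $W$ be rich and $\psi\in\mathrm{Ham}_c(M)$. Then $\psi$ has infinitely many distinct leafwise intersection points in each of the following cases.*

1. *All closed Reeb orbits are non-resonant. Here $\psi$ is arbitrary.*
2. *$\Sigma$ and $\alpha$ are real analytic, and $\psi|_\Sigma$ is real analytic near the leafwise intersection points. Here arbitrary degeneracies are allowed.*

So neither strictness nor genericity of the map is needed. To my knowledge, a conclusion for all $\psi$ was not previously known for any star-shaped hypersurface in, for example, $T^*(S^2\times S^2)$.

A closed orbit with Poincaré map $P$ has **finite type** if, for every $m\ge1$, the Taylor series of the components of $P^m-\mathrm{id}$ generate an ideal of finite codimension. All closed orbits of a nondegenerate form have finite type.

**Theorem B.** *Let $W$ be rich. Let $\varphi$ be a strict contactomorphism of the form $\psi|_\Sigma$ with $\psi\in\mathrm{Ham}_c(M)$, for example one that is contact isotopic to the identity. Suppose that every closed invariant orbit has finite type, or that $\Sigma,\alpha,\varphi$ are real analytic. Then $\varphi$ has infinitely many invariant Reeb orbits.*

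Thus $\Gamma_+>1$ is weakened to any superlinear growth, over any field. Linear growth is not enough: take $\varphi=\mathrm{id}$ and Katok's nondegenerate Finsler metrics on $S^2$, which have two closed geodesics.

In Theorem A, "points" cannot be replaced by "orbits".

**Theorem C.** *Suppose the Reeb flow has a dense orbit $\ell$. Then the contactomorphisms all of whose translated points lie on $\ell$ are $C^\infty$-dense in $\mathrm{Cont}_0(\Sigma)$. In particular, Conjecture 1.9 of [MN] is false.*

### 1.4 What is not proved

The statement in [MN] has no finite-type or analyticity assumption, and Theorem B does not recover it for smooth forms with an infinitely degenerate invariant orbit. However, the proof in [MN] rests on a uniform bound for local Floer homology, [MN, Corollary 5.6], and that bound is false.

**Proposition D.** *There are commuting $A,P\in\mathrm{Ham}_c(\mathbb R^4)$ fixing $0$ such that $0$ is an isolated fixed point of $AP^k$ for all $k\ge0$, and $\dim HF^{\rm loc}(AP^k,0)\to\infty$.*

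I do not know whether the statement of [MN] holds in that remaining case. No result of [MN] is used below.

## 2. A counting criterion

Our conventions are $\omega(X_H,\cdot)=-dH$ and $\mathcal A_H(z)=\int z^*\lambda-\int H_t(z)\,dt$. We use three standard properties of filtered Floer homology, for Hamiltonians that are linear at infinity with slope not a Reeb period [Vi, CO]. Endpoints of windows are tacitly moved slightly to avoid action spectra.

* **(F1)** If the 1-periodic orbits of $H$ with action in $[a,b]$ are nondegenerate, their number is at least $\dim HF^{(a,b)}(H)$. In the graded case this holds degree by degree.
* **(F2)** If $G-H$ has compact support and $|G-H|<c$, the natural map $HF^{(a-2c,b)}(H)\to HF^{(a,b+2c)}(H)$ factors through $HF^{(a-c,b+c)}(G)$.
* **(F3)** $SH^{(a,b)}(W)$ is the direct limit of $HF^{(a,b)}(H)$ over Hamiltonians negative on $W$.

In the graded case, a path of linear symplectic maps between tangent spaces has a rotation number: the winding of the squared determinant of its unitary part. This number is continuous. Up to errors depending only on $n$, it is additive under products and concatenation, and it equals the Conley–Zehnder index of a nondegenerate periodic orbit. It is uniformly bounded on paths of unipotent maps.

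Write $\mathrm{rot}(x,\tau)$ for the rotation number of $(d_x\phi^t)_{0\le t\le\tau}$. If $\phi^T(x)=x$, approximate additivity gives a constant $m_x$ with
$$\mathrm{rot}(x,\tau_0+kT)=m_xk+O(1).\tag{1}$$

Near a pair $(x,\tau)$, choose coordinates $u\in\mathbb R^{2n}$ for $(x',\tau')\in\Sigma\times\mathbb R$, centred at the pair. Choose a Darboux chart centred at $\psi(x)$, and put
$$\Psi(u)=\psi(x'),\qquad \Phi(u)=\phi^{\tau'}(x'),\qquad E=\Psi-\Phi.\tag{2}$$
The **nullity** of the pair is $\dim\ker dE(0)$, and the pair is **nondegenerate** if this is zero. The pair has **finite order** if $|E(u)|\ge|u|^L$ near $0$ for some $L$. These notions do not depend on the charts.

Call $\chi$ **small** if it is the time-one map of an autonomous Hamiltonian supported in $\Sigma\times[\frac12,2]$ with $C^2$-norm at most $1$. The next inequality is a variant of [MMP, Theorem A], with the uniformity we need.

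**Proposition 1.** *Given $\psi$, there is $C$ with the following property. Let $\psi'=\chi_1\chi_2\psi$ with $\chi_1,\chi_2$ small, and let $C<a<b$. Suppose the pairs of $\psi'$ with time in $[a-C,b+C]$ are nondegenerate. Then there are at least $\dim F_b/F_a$ of them. In the graded case, at least $\dim(F_b/F_a)_d$ of them satisfy $|\mathrm{rot}(x,\tau)-d|\le C$.*

*Proof.* The maps $(\psi')^{-1}$ are generated by time-periodic Hamiltonians $K$ with uniformly bounded supports and $C^2$-norms. Let $\kappa_t$ be the flow of $K$. Choose $c$, depending only on $\psi$, larger than $|K|$ and $|\lambda(X_K)-K|$. We take $C>2c+1$.

Let $S>b+2c$ not be a period. Choose a smooth $h$ with $h=0$ on $(-\infty,0]$, $h''>0$ on $(0,1)$ and $h'=S$ on $[1,\infty)$. Put
$$H=\varepsilon(h(\rho)-1),\qquad \rho=(r-1)/\varepsilon,$$
extended by $-\varepsilon$ over $W$. Every Hamiltonian in (F3) is dominated by $H$ when $S$ is large and $\varepsilon$ is small.

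The image of $SH^{<b}\to SH^{(a,\infty)}$ is $F_b/F_a$, and this map factors through $SH^{(a-2c,b)}\to SH^{(a,b+2c)}$. So we can fix $S$ such that, for all small $\varepsilon$, the map in (F2) has rank at least $\dim F_b/F_a$. The same holds in each degree.

Apply (F2) to $G_t=H+K_t\circ(\phi_H^t)^{-1}$, whose flow is $\phi_H^t\kappa_t$. Its 1-periodic orbits start at the points $\psi'(w)$ with $\psi'(w)=\phi_H^1(w)$.

Put $f=\lambda(X_H)-H$. Since $(\phi_H^t)^*\lambda=\lambda+t\,df$, the action of such an orbit is $f(w)$ plus the integral of $\lambda(X_K)-K$ along a trajectory of $K$. It therefore differs from $f(w)$ by less than $c$. Moreover, if $\varepsilon(S+1)\le 1$, then
$$f=h'+\varepsilon(\rho h'-h+1)\in[h',h'+1].$$
Hence orbits with action in $[a-c,b+c]$ have
$$\tau:=h'(\rho)\in J:=[a-2c-1,\,b+2c]\subset(0,S).$$
Writing $\rho(\tau)=(h')^{-1}(\tau)$, they solve
$$\psi'\big(x,1+\varepsilon\rho(\tau)\big)=\big(\phi^\tau(x),1+\varepsilon\rho(\tau)\big).$$

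At $\varepsilon=0$ this is the equation for pairs. By compactness and the implicit function theorem, for small $\varepsilon$ its solutions with $\tau\in J$ are nondegenerate and correspond injectively to nearby pairs with time in $J$. For $\varepsilon>0$ the map $(x,\tau)\mapsto w$ is a local diffeomorphism, so the periodic orbits are nondegenerate too. Now (F1) gives the first claim.

The linearised flow of $G$ is homotopic to that of $K$ followed by that of $H$. The former has uniformly bounded rotation number. The latter is $d\phi^{t\tau}$ composed with the unipotent path $\mathrm{id}+tH''R\otimes dr$. So the index differs from $\mathrm{rot}(x,\tau)$ by a uniform constant. Enlarging $C$ gives the second claim. ∎

A finite set $\mathcal P$ of isolated pairs of $\psi$ with the same point $x$ is **$N$-splittable** if the following holds. For every neighbourhood $O$ of $\psi(x)$, there are neighbourhoods $V_p$ of the pairs $p\in\mathcal P$ and a sequence of autonomous Hamiltonians supported in $O$, tending to $0$ in $C^2$, whose time-one maps $\chi_\nu$ satisfy:

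> $\chi_\nu\psi$ has at most $N$ pairs in each $V_p$, and they are nondegenerate.

**Lemma 2.** *Let $x_1,\dots,x_m$ be distinct points on closed orbits of minimal periods $T_i$, and fix numbers $\tau_i$, $t_0>0$ and $N$. Suppose that for every compact interval $I\subset(t_0,\infty)$ there is a small $\chi$ such that:*

* *every pair of $\chi\psi$ with time in $I$ has the form $(x_i,\tau_i+kT_i)$;*
* *for each $i$, these pairs form an $N$-splittable set.*

*Then $W$ is not rich.*

*Proof.* Let $t_0+C<a<b$ and $I=[a-C,b+C]$. Split all the pairs at once, using disjoint supports for different $i$. By compactness, the pairs of $\chi_\nu\chi\psi$ with time in $I$ converge to those of $\chi\psi$. So for large $\nu$ they lie in the sets $V_p$, and Proposition 1 applies.

Taking $b=a+1$ gives
$$\beta(a+1)-\beta(a)\le N\sum_i\Big(\frac{2C+1}{T_i}+1\Big),$$
so (R1) fails. In the graded case, continuity of $\mathrm{rot}$ gives
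$$\dim(F_b/F_a)_d\le N\cdot\#\{(i,k):|\mathrm{rot}(x_i,\tau_i+kT_i)-d|\le C+1\}.$$
By (1), each $i$ with $m_{x_i}\ne0$ contributes a bounded amount, and each $i$ with $m_{x_i}=0$ contributes nothing for large $|d|$. Fix $a$ and let $b\to\infty$. Since $F_a$ is finite-dimensional, (R2) fails. ∎

## 3. Non-resonant orbits

The next lemma replaces the commutation of $\psi$ with the Reeb flow. The use of the Skolem–Mahler–Lech theorem in local iteration problems goes back to Arnold [Ar].

**Lemma 3.** *Let $(x,\tau_0)$ be a pair, with $x$ on a non-resonant orbit of period $T$. Then $(x,\tau_0+kT)$ has nullity at most one for all large $k$.*

*Proof.* Complexify all spaces. Put $U=T_x\Sigma$, so that $\omega(R,U)=0$, and put $B=(d\phi^{\tau_0})^{-1}d\psi\in Sp(T_xM)$.

The eigenvalues $\mu_i^{\pm1}$ are distinct, so $\ker\alpha_x$ has a symplectic eigenbasis $e_i,f_i$ for $d\phi^T$. For $t\in(\mathbb C^*)^{n-1}$ define $D_t$ on $U$ by
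$$D_tR=R,\qquad D_te_i=t_ie_i,\qquad D_tf_i=t_i^{-1}f_i.$$
Let $N_t$ be the kernel of $B-D_t:U\to T_xM/\mathbb CR$. The nullity in question is $\dim N_t$ at $t=\mu^k:=(\mu_1^k,\dots,\mu_{n-1}^k)$.

The minimal value $\nu$ of $\dim N_t$ is attained on a nonempty Zariski open set $\Omega$. Over $\Omega$ the spaces $N_t$ form a holomorphic vector bundle with connected total space. We show that $\nu\le1$.

Let $v(t)=\theta R+\sum(p_ie_i+q_if_i)$ be a local holomorphic section, so that $Bv=D_tv+sR$. Let a dot denote $t_i\partial/\partial t_i$. Then
$$B\dot v=D_t(\dot v+p_ie_i-q_if_i)+\dot sR.$$
Since $B$ and $D_t$ preserve $\omega$,
$$\omega(v,\dot v)=\omega(Bv,B\dot v)=\omega(v,\dot v)-2p_iq_i.$$
So $p_iq_i=0$ on the total space. Hence, for each $i$, one of $p_i,q_i$ vanishes identically. After interchanging some $e_i$ with $f_i$ and inverting the corresponding $t_i$, we have $N_t\subset\mathbb CR\oplus L$ for all $t\in\Omega$, where $L=\mathrm{span}(e_i)$.

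If $\nu\ge2$, each such $N_t$ contains a nonzero $v\in L$. Let $\pi$ be a projection onto $L$ that kills $R$. Then $\pi Bv=D_tv$. This is impossible when all $|t_i|$ are large, and $\Omega$ contains such $t$. Thus $\nu\le1$.

Consequently some minor of $B-D_t$ is a nonzero Laurent polynomial $\sum c_mt^m$ that vanishes whenever $\dim N_t\ge2$. The Skolem–Mahler–Lech theorem [Le] says that a complex linear recurrence sequence with infinitely many zeros vanishes on an arithmetic progression. Suppose $\sum c_m(\mu^m)^k$ vanished on a progression of difference $l$. The numbers $\mu^{lm}$ are distinct by non-resonance, so a Vandermonde determinant would force all $c_m=0$. Hence there are only finitely many zeros. ∎

**Lemma 4.** *A finite set of isolated pairs with the same point, each of nullity at most one, is $3$-splittable.*

*Proof.* Use one Darboux chart in $\mathbb C^n$ for all the pairs. For each pair, in the notation (2), put
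$$E(u,\theta)=e^{i\theta}\Psi(u)-\Phi(u).$$
Then $E(0,\theta)=0$. If the nullity is zero, these are the only zeros near $(0,0)$, and $\partial_uE$ is invertible at them.

Suppose the nullity is one, with kernel spanned by $u_0$. Put $w=d\Psi(u_0)=d\Phi(u_0)$. Then $w\neq0$, because $\ker d\Psi$ is the time direction, which $d\Phi$ maps to $R$. Both $\Psi^*\omega$ and $\Phi^*\omega$ equal the pullback of $d\alpha$ under $(x',\tau')\mapsto x'$. Therefore the hyperplane $\mathrm{im}(d\Psi-d\Phi)$ is $w^\omega$. It does not contain $\partial_\theta\partial_uE(0,0)u_0=iw$.

These are the hypotheses of the Crandall–Rabinowitz theorem [CR]. It says that the zeros near $(0,0)$ with $u\ne0$ lie on one smooth curve
$$u=t(u_0+z(t)),\qquad\theta=\theta(t),\qquad z(0)=0,\quad\theta(0)=0,$$
where $z$ lies in a complement of $u_0$. The curve is obtained by applying the implicit function theorem, in the variables $(z,\theta)$, to $t^{-1}E(t(u_0+z),\theta)$. So $E$ is a submersion along it for small $t\ne0$. Also, $\partial_uE(0,\theta)$ is invertible for small $\theta\ne0$.

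The function $\varrho=|\Psi(u)|$ is a coordinate on each half of the curve, including at $t=0$. So each half has an equation $\theta=g(\varrho)$, $0\le\varrho\le\varrho_0$, with $g(0)=0$ and $|g'|\le\Lambda$. Since the pair is isolated, $g(\varrho)\neq0$ for $\varrho>0$. Choose $\varrho_0$ and $\Lambda>0$ common to the finitely many functions $g$. Fix neighbourhoods $V_p$ on which this describes all zeros with $\theta$ small.

Take a small $\delta>0$, and then a small $\eta<\min(\varrho_0/3,\delta/(6\Lambda))$. All the $g$ satisfy $|g|<\delta/2$ on $[0,3\eta]$. Let $m>0$ be the minimum of all $|g|$ on $[\eta,3\eta]$. Choose a smooth nonincreasing function $\kappa$ such that:

* $\kappa=\delta$ on $[0,\eta]$ and $\kappa=0$ on $[3\eta,\infty)$;
* $\kappa'\ge-\delta/\eta$, with equality wherever $m\le\kappa\le\delta/2$.

The map $\chi(z)=e^{i\kappa(|z|)}z$ is generated by a radial Hamiltonian supported in $|z|\le3\eta$, of $C^2$-norm $O(\delta)$.

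The pairs of $\chi\psi$ in $V_p$ are the zeros of $E(u,\kappa(|\Psi(u)|))$. One is $u=0$, and it is nondegenerate. The others correspond to positive zeros of the functions $\kappa-g$. Every such zero lies in $[\eta,3\eta]$ and satisfies
$$(\kappa-g)'\le-\delta/\eta+\Lambda<0.$$
Hence each half-curve contributes at most one pair, and that pair is nondegenerate. Let $\delta\to0$. ∎

## 4. A uniform bound for isolated real zeros

Arnold [Ar] and Seigal–Yakovenko [SY] bound local complex intersection multiplicities under iteration, when these are finite. An isolated real zero can have infinite complex multiplicity, so we need a different statement. The use of Noetherianity follows [SY].

**Lemma 5.** *Let $\mathcal R$ be a finitely generated algebra of real functions on a set $\mathcal K$. Let $E_k:(\mathbb R^d,0)\to(\mathbb R^d,0)$, $k\in\mathcal K$, be smooth germs, each of whose Taylor coefficients lies in $\mathcal R$ as a function of $k$. Then there is $N$, independent of $k$, with the following property.*

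*Suppose $|E_k(u)|\ge|u|^L$ on a closed ball $B$ about $0$, where $L$ and $B$ may depend on $k$. Then for almost every $v\in\mathbb R^d$ and all large $j$, the equation $E_k(u)=2^{-j}v$ has at most $N$ solutions in $B$, all nondegenerate.*

*Proof.* Let $\hat E\in\mathcal R[[u]]^d$ be the Taylor series and $\Delta=\det\partial_u\hat E$. Introduce variables $v_1,\dots,v_d$ and $s$. Put $f_l=\hat E_l-sv_l$ and $\mathfrak m=(u,s)$. For an $\mathbb R$-algebra homomorphism $\sigma:\mathcal R[v]\to\mathbb R$, apply $\sigma$ to all coefficients and form the saturation
$$J_\sigma=(\sigma f_1,\dots,\sigma f_d):(\sigma\Delta)^\infty\subset\mathbb R[[u,s]].$$

**Step 1. There is $e\geq 1$ with $\mathfrak m^e\subset J_\sigma+(s)$ for all $\sigma$.**

Suppose not. Choose an ideal $\mathfrak p\subset\mathcal R[v]$ maximal among those for which no single $e$ works for all $\sigma$ vanishing on it. Then $\mathfrak p$ is prime. Put $\mathcal D=\mathcal R[v]/\mathfrak p$. By maximality, it suffices to find $0\neq c\in\mathcal D$ and an exponent that works for all $\sigma:\mathcal D\to\mathbb R$ with $\sigma(c)\ne0$.

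Let $K$ be the fraction field of $\mathcal D$. Let $J$ and $J_K$ be the saturations $(f_1,\dots,f_d):\Delta^\infty$ in $\mathcal D[[u,s]]$ and in $S=K[[u,s]]$. The ring $S$ is the completion of the localisation of the Noetherian ring $\mathcal D[[u,s]]$ at $\mathfrak m$. It is therefore flat over that ring, and $J_K=JS$.

Let $\mathfrak q$ be a minimal prime over $J_K$. Then $\Delta\notin\mathfrak q$. Applying the derivations $\partial_{u_i}$ shows that $f_1,\dots,f_d$ are independent in the cotangent space of the regular local ring $S_{\mathfrak q}$. So $\mathfrak q$ has height at least $d$. If $s\in\mathfrak q$, the same argument applies to $f_1,\dots,f_d,s$, and the height is $d+1$.

In either case the only prime containing $\mathfrak q+(s)$ is $\mathfrak m$. Thus $\mathfrak m^e\subset JS+(s)$ for some $e$. Truncating and clearing denominators gives $c\ne0$ with
$$c\,\mathfrak m^e\subset J+(s)+\mathfrak m^{e+1}\quad\text{in }\mathcal D[[u,s]].$$
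Since $\sigma(J)\subset J_\sigma$, Nakayama's lemma gives $\mathfrak m^e\subset J_\sigma+(s)$ whenever $\sigma(c)\ne0$. This proves Step 1.

Let $D$ be the number of monomials in $u$ of degree less than $e$. By Step 1 and completeness, they generate $\mathbb R[[u,s]]/J_\sigma$ over $\mathbb R[[s]]$. By Cayley–Hamilton there are monic polynomials $p_i(s;X)\in\mathbb R[[s]][X]$ of degree $D$, and an integer $m$, all depending on $\sigma$, such that
$$(\sigma\Delta)^m\,p_i(s;u_i)\in(\sigma f_1,\dots,\sigma f_d),\qquad i=1,\dots,d.\tag{3}$$

**Step 2. Choice of $v$.**

Fix $k$ as in the statement, write $E=E_k$, and let $s=2^{-j}$. The image under $E$ of $\{u\in B:|\det dE(u)|<s^{d+1}\}$ has measure at most $s^{d+1}\mathrm{vol}(B)$. So the set of $v$ for which $sv$ lies in this image has measure at most $s\,\mathrm{vol}(B)$. By Borel–Cantelli, for almost every $v$ and all large $j$, every solution of $E(u)=sv$ in $B$ satisfies
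$$|\det dE(u)|\ge s^{d+1}.\tag{4}$$
Fix such a $v$. By (4), $\|dE(u)^{-1}\|=O(s^{-d-1})$ at solutions. Taylor's formula then shows that distinct solutions are at distance at least $c's^{d+1}$, with $c'>0$ independent of $j$.

**Step 3. Counting.**

Let $\sigma$ be evaluation at $(k,v)$. By Borel's lemma, realise the coefficients of the $p_i$, and the multipliers implicit in (3), by smooth functions. Then (3) becomes an identity between smooth functions, up to an error that is flat at $(u,s)=(0,0)$.

At a solution we have $|u|\le(s|v|)^{1/L}$. So this error is $O(s^\infty)$, meaning $O(s^l)$ for every $l$. With (4), we get $p_i(s;u_i)=O(s^\infty)$. Hence $u_i$ lies within $O(s^\infty)$ of one of the $D$ complex roots of $p_i(s;\cdot)$.

For large $j$, Step 2 shows that distinct solutions cannot select the same root for every $i$. So there are at most $N=D^d$ solutions. ∎

We apply Lemma 5 through the following observation from [SY]. Let $P$ be a germ of a diffeomorphism at a fixed point, with eigenvalues $\mu_i$. On jets of any order, the operator $f\mapsto f\circ P$ has eigenvalues that are monomials in the $\mu_i$. By the Jordan normal form, every Taylor coefficient of $P^k$ therefore lies in the single algebra
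$$\mathcal R=\mathbb R[k,\ \mathrm{Re}\,\mu_i^k,\ \mathrm{Im}\,\mu_i^k].\tag{5}$$
This remains true after composing with fixed germs.

**Corollary 6.** *Let $x$ be a leafwise intersection point on a closed orbit. There is $N$ such that every finite set of finite-order pairs with point $x$ is $N$-splittable.*

*Proof.* The maps (2) are
$$E_k(x',s)=\psi(x')-\phi^{\tau_0+s}\big((\phi^T)^k(x')\big).$$
By (5), Lemma 5 applies. Choose one $v$ that works for the finitely many $k$ concerned. Let $\chi_j$ be generated by $2^{-j}$ times a fixed cut-off linear Hamiltonian, so that near $\psi(x)$ it is translation by $-2^{-j}v$. The nearby pairs of $\chi_j\psi$ are the solutions of $E_k=2^{-j}v$. ∎

## 5. Proof of Theorem A

Suppose there are finitely many leafwise intersection points. Then all pairs are isolated. Points on non-closed orbits have one time each, and we take $t_0>0$ larger than these times. Let $x_1,\dots,x_m$ be the remaining points.

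In case 1, Lemma 3 lets us increase $t_0$ so that all pairs with time above $t_0$ have nullity at most one. By Lemma 4, the hypotheses of Lemma 2 hold with $\chi=\mathrm{id}$ and $N=3$.

In case 2, each map (2), written in analytic charts, is analytic with an isolated zero. By the Łojasiewicz inequality [BM], such a map satisfies $|E(u)|\geq|u|^L$ near $0$ for some $L$. So every pair has finite order. By Corollary 6, the hypotheses of Lemma 2 hold with $\chi=\mathrm{id}$.

In both cases $W$ is not rich, a contradiction. ∎

## 6. Proof of Theorem B

**Lemma 7.** *Let $A,P$ be commuting germs of smooth diffeomorphisms of $(\mathbb R^d,0)$, with $P$ of finite type. For every large $k$ there is $L$ with $|P^kA(q)-q|\ge|q|^L$ near $0$.*

*Proof.* Let $\mathcal O=\mathbb C[[q]]$, with maximal ideal $\mathfrak m$. For an automorphism $g$ of $\mathcal O$, let $I(g)$ be the ideal generated by the image of $g-1$. In any formal coordinates it is generated by the elements $gq_i-q_i$.

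The Jordan decompositions on the algebras $\mathcal O/\mathfrak m^l$ give $g=g_se^Z$. Here $g_s$ is a semisimple automorphism and $Z$ is a commuting derivation, nilpotent on each $\mathcal O/\mathfrak m^l$. Decomposing into eigenspaces of $g_s$ shows that $\mathrm{im}(g-1)=\mathrm{im}(g_s-1)+\mathrm{im}\,Z$ on each of these algebras. Hence
$$I(g)=I(g_s)+(Zq_1,\dots,Zq_d).$$

Write $A^*=A_se^X$ and $P^*=P_se^Y$. The operators $A_s,P_s,X,Y$ commute. Choose formal coordinates with $A_sq_i=\lambda_iq_i$ and $P_sq_i=\mu_iq_i$. Choose $m\geq1$ such that $\mu_i^m=1$ for every $\mu_i$ that is a root of unity.

If $\mu_i^m\neq1$, then $\lambda_i\mu_i^k=1$ for at most one $k$. So for large $k$,
$$I\big((P^kA)^*\big)\supset I_k:=(q_i:\mu_i^m\ne1)+\big((Y+X/k)q_i:1\le i\le d\big).$$
As $k\to\infty$, these generators converge coefficientwise to generators of $I((P^m)^*)$, which has some finite codimension $e$. Semicontinuity of rank gives $\dim\mathcal O/(I_k+\mathfrak m^{e+1})\le e$ for large $k$.

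Two consecutive ideals in the chain $I_k+\mathfrak m^j$, $0\le j\le e+1$, must then coincide. By Nakayama's lemma, $\mathfrak m^e\subset I_k$. Returning to the original coordinates and using Taylor's theorem, we get
$$|q|^e\le C_k|P^kA(q)-q|+O(|q|^{e+1}).$$
The claim follows with $L=e+1$. ∎

*Proof of Theorem B.* Suppose there are finitely many invariant orbits. Since $\varphi$ commutes with the Reeb flow, every pair with nonzero time lies on one of them. Each non-closed invariant orbit has a single time. So there is $t_0>0$ such that all pairs with time above $t_0$ lie on the union $\Gamma$ of the closed invariant orbits.

**Breaking the circles.** Mark two points on each circle of $\Gamma$. Around each marked point choose Darboux coordinates $(\theta,r,q)$ with $\omega=dr\wedge d\theta+\omega_0(q)$. Then $R=\partial_\theta$, and locally $\Gamma=\{r=1,\ q=0\}$.

Choose a function $f$ supported in $\Sigma\times[\frac12,2]$ that equals $\mathrm{const}\pm\theta^2/2$ near the marked points, such that $f|_\Gamma$ has no other critical points. Near a marked point its Hamiltonian flow is
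$$\chi_\varepsilon(\theta,r,q)=(\theta,r\mp\varepsilon\theta,q).$$
On the rest of $\Gamma$ we have $dr(X_f)=-df(R)\ne0$. So there is a neighbourhood $U\subset\Sigma$ of $\Gamma$ with this property: for all small $\varepsilon>0$, any $z\in U$ with $\chi_\varepsilon(z)\in\Sigma$ is a critical point of $f$.

Fix a compact interval $I\subset(t_0,\infty)$, and let $(x,\tau)$ be a pair of $\chi_\varepsilon\psi$ with $\tau\in I$. For small $\varepsilon$, compactness gives $\varphi(x)\in U$. So $\varphi(x)$ is critical for $f$, and is fixed by $\chi_\varepsilon$. Then $(x,\tau)$ is a pair of $\psi$, so $\varphi(x)\in\Gamma$. Hence $\varphi(x)$ is a marked point.

This is the first hypothesis of Lemma 2, where the $x_i$ are the preimages of the marked points under $\varphi$.

**Uniform splitting.** Fix a marked point $y=\varphi(x)$, with times $\tau_0+kT$. The maps $\phi^{\tau_0}\varphi^{-1}$ and $\phi^T$ fix $y$ and commute with each other and with the flow. They induce commuting germs $A$ and $P$ on the $q$-space, and $P$ is the Poincaré map. Thus
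$$\phi^{\tau_0+kT}\varphi^{-1}(\theta,q)=\big(\theta+\sigma_k(q),\,P^kA(q)\big),\qquad\sigma_k(0)=0.$$
Put $x'=\varphi^{-1}(\theta,q)$ and $\tau'=\tau_0+kT+s$. The map (2) for $\chi_\varepsilon\psi$ becomes
$$E_{k,\varepsilon}(\theta,q,s)=\big(-s-\sigma_k(q),\ \mp\varepsilon\theta,\ q-P^kA(q)\big).$$

For large $k$, the last component satisfies a Łojasiewicz inequality in $q$. In the finite-type case this is Lemma 7. In the analytic case it holds because $0$ is an isolated fixed point of $P^kA$: a nearby fixed point gives a pair with time above $t_0$, which must lie on $\Gamma$. So, after increasing $t_0$ independently of $I$ and $\varepsilon$, all the pairs concerned have finite order for every $\varepsilon>0$.

By (5), applied to $\phi^T$, the Taylor coefficients of $E_{k,\varepsilon}$ lie in the algebra $\mathcal R[\varepsilon]$ of functions of $(k,\varepsilon)$. Lemma 5 therefore gives a bound $N$ independent of both $k$ and $\varepsilon$. As in Corollary 6, the pairs are $N$-splittable. Lemma 2 now contradicts richness. ∎

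## 7. Proof of Theorem C

Here pairs of $\varphi$ means pairs of $\hat\varphi$. Since $\ell$ is dense, it is not closed, so each point of $\ell$ belongs to at most one pair. We use two elementary facts.

**(a) Local moves.** Given $y\in\Sigma$ and a neighbourhood $O$ of $y$, there is a smooth family of contactomorphisms $\chi_v$, $v\in\mathbb R^{2n}$, supported in $O$, such that $\chi_0=\mathrm{id}$ and $v\mapsto\hat\chi_v(y,1)$ is a local diffeomorphism at $0$. Indeed, a contact Hamiltonian $h$ lifts to $rh$, and $d(rh)=h\,dr+r\,dh$ can be prescribed arbitrarily at $(y,1)$.

**(b) Stability.** Suppose all pairs of $\varphi$ with $|\tau|\le N$ are nondegenerate. Then there are finitely many. For $\varphi'$ close to $\varphi$, every pair with $|\tau|\le N$ is nondegenerate and close to one of them, with at most one close to each. This follows from compactness and the implicit function theorem.

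Call $\varphi$ **$N$-good** if all its pairs with $|\tau|\le N$ are nondegenerate and have their point on $\ell$. Let $X_N(\varphi)$ be the finite set of these points. Every $\varphi$ is vacuously $(-1)$-good.

**Claim.** *If $\varphi$ is $N$-good, there is an arbitrarily $C^\infty$-small contact isotopy, supported away from $\varphi(X_N(\varphi))$, whose time-one map $\chi$ makes $\chi\varphi$ $(N+1)$-good.*

The pairs with $N<|\tau|\le N+1$ form a compact set, because those with $|\tau|\le N$ are isolated. Their points avoid $X_N(\varphi)$, by uniqueness of the time on $\ell$. Compose finitely many families from (a), supported away from $\varphi(X_N(\varphi))$, to get a family $\chi_v$ for which the equation
$$\hat\chi_v\hat\varphi(x,1)=(\phi^\tau(x),1)$$
in $(x,\tau,v)$ is regular at all solutions with $v=0$ and $|\tau|\le N+1$. By Sard's theorem, an arbitrarily small $v$ makes all pairs with $|\tau|\le N+1$ nondegenerate. Rename the resulting map $\varphi$.

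Call one of these finitely many pairs *bad* if its point is not on $\ell$, and let $(x,\tau)$ be bad. Take a family (a) at $y=\varphi(x)$, supported away from the $\varphi$-images of the points of the pairs that are not bad. Choose $x'\in\ell$ very close to $x$. The implicit function theorem gives a small $v$ with
$$\hat\chi_v\hat\varphi(x',1)=(\phi^\tau(x'),1).$$
By (b), $(x',\tau)$ is the only new pair near $(x,\tau)$. The pairs that were not bad are unchanged, and each other bad pair gives at most one pair. So the number of bad pairs decreases. Finitely many repetitions prove the Claim.

Starting from any $\varphi_{-1}\in\mathrm{Cont}_0(\Sigma)$, construct $N$-good maps $\varphi_N$ inductively. Make the successive isotopies so small that their compositions converge in $C^\infty$ to a contact isotopy, and that the limit $\varphi_\infty$ lies in the neighbourhood (b) of every $\varphi_N$. We may also keep $\varphi_\infty$ as close to $\varphi_{-1}$ as we like.

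The sets $X_N(\varphi_N)$ increase with $N$, so $\hat\varphi_\infty=\hat\varphi_N$ on $X_N(\varphi_N)\times\{1\}$. By (b), $\varphi_\infty$ and $\varphi_N$ have exactly the same pairs with $|\tau|\le N$. Hence every translated point of $\varphi_\infty$ lies on $\ell$.

To contradict the conjecture, take the unit codisc bundle of a closed hyperbolic surface. Its geodesic flow has a dense orbit, and $\Gamma_+=\infty$ because the number of free homotopy classes grows exponentially with length. Cutting off the lift of $\varphi_\infty$ gives $\psi\in\mathrm{Ham}_c(M)$ whose leafwise intersection points all lie on one leaf. ∎

**Remarks.** Nearby contact forms are Anosov and volume preserving, so they also have dense orbits. Thus the conjecture fails even for non-resonant forms.

Non-contractible loops are not essential either. By Burns–Gerber [BG], $S^2\times S^2$ has a smooth metric with ergodic geodesic flow. Its loop space Betti numbers grow linearly, so $\Gamma_+\ge2$ by Gromov's theorem [Gr].

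## 8. Proof of Proposition D

Choose a smooth function $b=\sum_{j\ge1}b_j$, where the $b_j\ge0$ are bump functions with disjoint supports in $[\frac14,\frac34]$. Require each $b_j$ to have exactly one critical point where it is positive, and an irrational maximum. Then $1/k$ is a regular value of $b$ for all $k\geq1$, and $\{b\ge1/k\}$ consists of $n_k$ intervals, with $n_k\to\infty$.

On $\mathbb C^2$ put
$$F=e^{-1/|z|^2},\qquad G=-b(w)F,\qquad w=|z_1|^2/|z|^2,$$
and cut both functions off radially far from $0$. They are smooth and flat at $0$. They Poisson commute, since they depend only on $|z_1|$ and $|z_2|$. Let $A$ and $P$ be their time-one maps. Near $0$, the map $AP^k$ is generated by
$$f_k=e^{-1/|z|^2}\big(1-kb(w)\big).$$

For small $z\neq0$, the radial derivative of $f_k$ vanishes only where $b(w)=1/k$, and there $b'(w)\,dw\ne0$. So $0$ is an isolated critical point of $f_k$.

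The Hessian of $f_k$ vanishes at $0$. Hence all 1-periodic orbits near $0$ are constant, $0$ is an isolated fixed point of $AP^k$, and its local Floer homology is the local Morse homology of $f_k$ [Gi, §3].

For large $k$, this is $H_*(Z,Z\setminus0)$, where $Z=\{f_k\le0\}$ is locally the cone over $n_k$ disjoint copies of $T^2\times[0,1]$. Its dimension is $4n_k-1$, which tends to infinity. ∎

## References

[Ab] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, in: Free Loop Spaces in Geometry and Topology, EMS, 2015.

[AF1] P. Albers, U. Frauenfelder, *Infinitely many leaf-wise intersections on cotangent bundles*, arXiv:0812.4426.

[AF2] P. Albers, U. Frauenfelder, *Spectral invariants in Rabinowitz Floer homology and global Hamiltonian perturbations*, J. Mod. Dyn. 4 (2010).

[AF3] P. Albers, U. Frauenfelder, *Rabinowitz Floer homology: a survey*, arXiv:1001.4272.

[AM] P. Albers, W. Merry, *Translated points and Rabinowitz Floer homology*, J. Fixed Point Theory Appl. 13 (2013).

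[Ar] V. Arnold, *Bounds for Milnor numbers of intersections in holomorphic dynamical systems*, in: Topological Methods in Modern Mathematics, 1993.

[BG] K. Burns, M. Gerber, *Ergodic geodesic flows on product manifolds with low dimensional factors*, J. Reine Angew. Math. 450 (1994).

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).

[CFO] K. Cieliebak, U. Frauenfelder, A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. ENS 43 (2010).

[CO] K. Cieliebak, A. Oancea, *Symplectic homology and the Eilenberg–Steenrod axioms*, Algebr. Geom. Topol. 18 (2018).

[CR] M. Crandall, P. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).

[GG] V. Ginzburg, B. Gürel, *Local Floer homology and the action gap*, J. Symplectic Geom. 8 (2010).

[GH] W. Gong, Z. Hu, *Fast growth of periodic orbits, translated points and short Floer bars for contactomorphisms*, arXiv:2611.29621.

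[Gi] V. Ginzburg, *The Conley conjecture*, Ann. of Math. 172 (2010).

[Gr] M. Gromov, *Homotopical effects of dilatation*, J. Differential Geom. 13 (1978).

[HM] U. Hryniewicz, L. Macarini, *Local contact homology and applications*, arXiv:1202.3122.

[Le] C. Lech, *A note on recurring series*, Ark. Mat. 2 (1953).

[Mc] M. McLean, *Local Floer homology and infinitely many simple Reeb orbits*, Algebr. Geom. Topol. 12 (2012).

[MMP] L. Macarini, W. Merry, G. Paternain, *On the growth rate of leaf-wise intersections*, arXiv:1101.4812.

[MN] W. Merry, K. Naef, *On the existence of infinitely many invariant Reeb orbits*, arXiv:1411.4847.

[Ro] R. C. Robinson, *Generic properties of conservative systems*, Amer. J. Math. 92 (1970).

[SY] A. Seigal, S. Yakovenko, *Local dynamics of intersections: V. I. Arnold's theorem revisited*, arXiv:1303.0472.

[Vi] C. Viterbo, *Functors and computations in Floer homology with applications I*, Geom. Funct. Anal. 9 (1999).

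[We] P. Weigel, *Orderable contact structures on Liouville-fillable contact manifolds*, arXiv:1304.3662.
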